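# A short proof of the compactness theorem for Bessel Riesz commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li, Mao, Wu and Yang proved that the commutator of the Bessel Riesz transform with a BMO function $b$ is compact on $L^p$ if and only if $b$ lies in the BMO-closure of the test functions. We give a short proof that needs neither a description of this closure by vanishing oscillation nor a Fréchet–Kolmogorov theorem. Every BMO symbol has a bounded weak approximation by test functions. If the commutator is compact, convex combinations turn this into a norm approximation.

## 1. Introduction

Fix $\lambda>0$. On $\mathbb R_+=(0,\infty)$ put $d\mu=x^{2\lambda}dx$, $L^p=L^p(\mu)$ and $\langle f,g\rangle=\int fg\,d\mu$. The Bessel Riesz transform is
$$R=\partial_x\Delta_\lambda^{-1/2},\qquad \Delta_\lambda=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac d{dx}.$$
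The space BMO consists of the functions $b$ that are $\mu$-integrable on every bounded interval $I\subset\mathbb R_+$ and satisfy
$$\|b\|_*:=\sup_I\frac1{\mu(I)^2}\int_I\int_I|b(x)-b(y)|\,d\mu(x)\,d\mu(y)<\infty .$$
This seminorm is within a factor $2$ of the usual supremum of mean oscillations. Let CMO be the closure of $\mathcal D=C_c^\infty(\mathbb R_+)$ in BMO. Write
$$C_bf=[b,R]f=bRf-R(bf).$$

**Theorem** ([10, Theorem 1.2]). *Let $\lambda>0$ and $1<p<\infty$, and let $b\in\mathrm{BMO}$ be real or complex valued. Then $C_b$ is compact on $L^p$ if and only if $b\in\mathrm{CMO}$.*

In particular, compactness for one $p$ implies compactness for all $p\in(1,\infty)$.

### Earlier proofs

The proof in [10] follows Uchiyama's Euclidean argument [22]. It first shows, by a long dyadic construction, that $b\in\mathrm{CMO}$ exactly when the mean oscillation of $b$ tends to zero on small, on large and on distant intervals. It then shows that the failure of any of these three conditions contradicts compactness. The converse uses a Fréchet–Kolmogorov theorem for $\mu$.

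Later work shortened the contradiction step and treated more general situations. Lacey and Li [15] gave a testing argument based on medians in the Euclidean two-weight setting. Spaces of homogeneous type are treated in [7, 12], and weighted Bessel settings in [18, 19].

The simplest earlier route I know is of this kind. Its most recent Bessel version, by Li, Liang, Wen and Wu [19], builds a weakly null testing sequence when a vanishing condition fails. This route still needs the three conditions, and it needs a separate approximation theorem to pass from them to the closure of the test functions.

### What is new

The contribution is a proof that bypasses both the three conditions and that approximation theorem. It replaces the steps of [10] as follows.

| In [10] | Here |
|---|---|
| Fréchet–Kolmogorov theorem (Theorem 4.2) and the check of its hypotheses | One pointwise kernel bound (Lemma 1) |
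| Kernel lower bound in three ranges (Proposition 2.5), and the lower norm bound quoted from [11] | One direct estimate and a test on a single interval (Lemma 2) |
| Characterisation of CMO (Theorem 3.1) | Truncation and mollification, with no BMO error to estimate (Lemma 3) |
| Reverse doubling, Lemma 5.2 and the three-case contradiction | Dominated convergence and Mazur's lemma (Lemma 4) |

All four lemmas are proved below, and no result of [10] is used.

The individual tools are known. Lemma 1 uses the classical Hille–Tamarkin compactness argument. Lemma 2 uses the median method of Lerner, Ombrosi and Rivera-Ríos [16]; see also Hytönen [13]. Truncations and logarithmic cut-offs are standard in BMO theory. Lemma 4 is due to Kalton [14].

Soft arguments of this type have a history for Hankel operators [1, 21]. In particular, C. Li and K. Wang [17] describe the use of weak operator convergence and Mazur's lemma for Hankel operators on the polydisc, conditionally on a lower norm bound. I have not found this approach used for the present theorem.

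## 2. Background

We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on $\lambda$ and $p$, and $A\approx B$ if $A\lesssim B\lesssim A$. Operator norms are taken on $L^p$, and $p'=p/(p-1)$. Let $\mathcal T$ be the space of bounded measurable functions with bounded support. It is dense in $L^p$ and in $L^{p'}$.

Besides textbook functional analysis, we use two standard facts. Both are also taken as known in [10], and neither concerns compactness or CMO.

**(A) $R$ is a Calderón–Zygmund operator** on the doubling space $(\mathbb R_+,|\cdot|,\mu)$; see [20, 3, 4] and [2, Theorem 2.1]. In particular, for $1<q<\infty$ it is bounded on $L^q$, and for $f\in L^q$,
$$Rf(x)=\mathrm{p.v.}\int K(x,y)f(y)\,d\mu(y)\quad\text{a.e.}$$
The kernel (see also [5, 11]) is
$$K(x,y)=-\frac{2\lambda}{\pi}\int_0^\pi\frac{(x-y\cos\theta)(\sin\theta)^{2\lambda-1}}{(x^2+y^2-2xy\cos\theta)^{\lambda+1}}\,d\theta. \tag{1}$$
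The ball with centre $x$ and radius $r$ has measure $\approx r(x+r)^{2\lambda}$, so the Calderón–Zygmund size condition reads
$$|K(x,y)|\lesssim\frac1{|x-y|\,(x+y)^{2\lambda}}. \tag{2}$$

**(B) The Coifman–Rochberg–Weiss upper bound.** Let $b\in\mathrm{BMO}$. By the John–Nirenberg inequality [9], $b\in L^q((0,N),\mu)$ for all finite $q$ and $N$. Thus $C_b$ is defined on $\mathcal T$. It extends to a bounded operator on $L^p$ with
$$\|C_b\|\lesssim\|b\|_*. \tag{3}$$
This is the theorem of [8], in its version for spaces of homogeneous type [6, Theorem 2.5].

By (A), for $f\in\mathcal T$ and almost every $x$,
$$C_bf(x)=\mathrm{p.v.}\int\big(b(x)-b(y)\big)K(x,y)f(y)\,d\mu(y). \tag{4}$$

## 3. Four lemmas

**Lemma 1.** *If $b\in\mathcal D$, then $C_b$ is compact on $L^p$.*

*Proof.* The function $w(x)=(1+x)^{-2\lambda-1}$ belongs to $L^p\cap L^{p'}$. We claim that $k(x,y)=(b(x)-b(y))K(x,y)$ satisfies
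$$|k(x,y)|\le c\,w(x)w(y). \tag{5}$$
In this proof the constants $c$ may depend on $b$.

Let $\operatorname{supp}b\subset[1/N,N]$. Then $k(x,y)=0$ unless $x$ or $y$ lies in this interval. The right side of (2) is symmetric, so we may assume that $y$ does. Then $w(y)\ge w(N)$, $x+y\ge(1+x)/N$, and
$$\frac{|b(x)-b(y)|}{|x-y|}\le\frac c{1+x}.$$
The last bound holds for $x\le2N$ because $b$ is Lipschitz, and for $x>2N$ because $b$ is bounded. Now (2) gives (5).

By (4), (5) and density, $C_bf(x)=\langle f,k(x,\cdot)\rangle$ for all $f\in L^p$, and $|C_bf|\le c\|f\|_p\,w$. Suppose that $f_j\to0$ weakly in $L^p$. Then $C_bf_j\to0$ pointwise, since $k(x,\cdot)\in L^{p'}$. By dominated convergence, $C_bf_j\to0$ in $L^p$. As $L^p$ is reflexive, $C_b$ is compact. ∎

**Lemma 2.** *If $b\in\mathrm{BMO}$ is real, then $\|b\|_*\lesssim\|C_b\|$.*

*Proof.* Let $0<y<x$. The integrand in (1) is positive, because $x-y\cos\theta\ge x-y$. For $0<\theta<(x-y)/x$ we have $\sin\theta\approx\theta$ and
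$$x^2+y^2-2xy\cos\theta\le(x-y)^2+x^2\theta^2\le2(x-y)^2 .$$
Keeping only these $\theta$ gives
$$-K(x,y)\gtrsim\frac1{(x-y)^{2\lambda+1}}\int_0^{(x-y)/x}\theta^{2\lambda-1}d\theta\approx\frac1{x^{2\lambda}(x-y)}. \tag{6}$$

Given $I=(s,s+r)$ with $s\ge0$, let $J=(s+2r,s+3r)$. Then $\mu(J)\approx\mu(I)\approx r(s+r)^{2\lambda}$. By (6), $-K(x,y)\gtrsim1/\mu(I)$ for $x\in J$ and $y\in I$.

Let $m$ be a $\mu$-median of $b$ on $J$, and put
$$E=\{x\in J:b(x)\le m\},\qquad F=\{y\in I:b(y)>m\}.$$
By (4), for almost every $x\in E$,
$$C_b\mathbf 1_F(x)=\int_F\big(b(y)-b(x)\big)\big(-K(x,y)\big)\,d\mu(y)\gtrsim\frac1{\mu(I)}\int_I(b-m)_+\,d\mu .$$
Take $L^p$ norms over $E$. Since $\mu(E)\ge\mu(J)/2\gtrsim\mu(F)$, we obtain
$$\frac1{\mu(I)}\int_I(b-m)_+\,d\mu\lesssim\|C_b\|\Big(\frac{\mu(F)}{\mu(E)}\Big)^{1/p}\lesssim\|C_b\|.$$
The same argument with $-b$ and $-m$ bounds the mean of $(m-b)_+$. The lemma follows from $|b(x)-b(y)|\le|b(x)-m|+|b(y)-m|$. ∎

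For operators on $L^p$, write $T_n\rightharpoonup T$ if
$$\sup_n\|T_n\|<\infty\quad\text{and}\quad\langle T_nf,g\rangle\to\langle Tf,g\rangle\ \text{ for all }f\in L^p,\ g\in L^{p'}.$$

**Lemma 3.** *For every real $b\in\mathrm{BMO}$ there are real $b_n\in\mathcal D$ with $C_{b_n}\rightharpoonup C_b$.*

*Proof.* Dilations multiply $\mu$ by a constant, so they preserve $\|\cdot\|_*$. We first note that $\|\log\|_*\le2$. By dilation it suffices to check intervals $(s,1)$. The function $|\log x|$ decreases on $(0,1)$, so its $\mu$-mean over $(s,1)$ is at most its mean over $(0,1)$, which is $1/(2\lambda+1)<1$.

Now truncate $b$ by a logarithmic tent:
$$h_n(x)=(n-|\log x|)_+,\qquad u_n=\max\{-h_n,\min\{b,h_n\}\}.$$
The function $u_n$ is bounded and supported in $[e^{-n},e^n]$. Also $|u_n|\le|b|$, and $u_n\to b$ pointwise. Maxima and minima are $1$-Lipschitz for the supremum norm, so
$$|u_n(x)-u_n(y)|\le|b(x)-b(y)|+|\log x-\log y|.$$
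Hence $\|u_n\|_*\le\|b\|_*+2$.

Next mollify in the variable $\log x$:
$$b_n(x)=\int_{\mathbb R}u_n(e^tx)\rho_n(t)\,dt .$$
Here $\rho_n$ is a smooth probability density supported so close to $0$ that $\|b_n-u_n\|_2<1/n$. Then $b_n\in\mathcal D$. Since $b_n$ is an average of dilates of $u_n$, we have $\|b_n\|_*\le\|b\|_*+2$. So $\sup_n\|C_{b_n}\|<\infty$ by (3).

For $f,g\in\mathcal T$, dominated convergence and the choice of $\rho_n$ give $b_nf\to bf$ and $b_ng\to bg$ in $L^2$. Since $R$ is bounded on $L^2$,
$$\langle C_{b_n}f,g\rangle=\langle Rf,b_ng\rangle-\langle R(b_nf),g\rangle\longrightarrow\langle C_bf,g\rangle .$$
The uniform bound extends this to all $f\in L^p$ and $g\in L^{p'}$. ∎

**Lemma 4** (Kalton). *If $T_n$ and $T$ are compact on $L^p$ and $T_n\rightharpoonup T$, then $T$ is an operator-norm limit of finite convex combinations of the $T_n$.*

*Proof.* Let $\Omega$ be the product of the closed unit balls of $L^p$ and $L^{p'}$, each with its weak topology. It is compact and metrisable, because these spaces are reflexive and separable. For a bounded operator $S$, define $\widehat S(f,g)=\langle Sf,g\rangle$ on $\Omega$. Then $\sup_\Omega|\widehat S|=\|S\|$.

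If $S$ is compact, then $\widehat S$ is continuous. Indeed, if $(f_j,g_j)\to(f,g)$ in $\Omega$, then $Sf_j\to Sf$ in norm, and so $\langle Sf_j,g_j\rangle\to\langle Sf,g\rangle$.

Thus $\widehat T_n-\widehat T$ is a bounded sequence in $C(\Omega)$ that tends to $0$ pointwise. By the Riesz representation theorem and dominated convergence, it tends to $0$ weakly in $C(\Omega)$. By Mazur's lemma, it has convex combinations of arbitrarily small supremum norm. This is the assertion. ∎

## 4. Proof of the theorem

Let $b\in\mathrm{CMO}$. By (3), $C_b$ is a norm limit of commutators with symbols in $\mathcal D$. These are compact by Lemma 1, so $C_b$ is compact.

Conversely, let $C_b$ be compact. Since $K$ is real, $C_{\bar b}f=\overline{C_b\bar f}$. Hence $C_{\operatorname{Re}b}$ and $C_{\operatorname{Im}b}$ are compact, and we may assume that $b$ is real.

Take $b_n\in\mathcal D$ from Lemma 3. Each $C_{b_n}$ is compact by Lemma 1. Given $\varepsilon>0$, Lemma 4 provides a finite convex combination $a=\sum t_nb_n\in\mathcal D$ with $\|C_b-C_a\|<\varepsilon$. By Lemma 2,
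$$\|b-a\|_*\lesssim\|C_{b-a}\|<\varepsilon .$$
Therefore $b\in\mathrm{CMO}$. ∎

## 5. Two complements

Neither of these is needed for the proof above.

**The essential norm.** Let $\|T\|_e$ be the distance from $T$ to the compact operators on $L^p$. The same argument shows that, for every $b\in\mathrm{BMO}$,
$$\|C_b\|_e\approx\inf_{a\in\mathcal D}\|b-a\|_* .$$

The inequality $\lesssim$ follows from (3) and Lemma 1. For the reverse inequality we may take $b$ real, since $\|C_{\bar b}\|_e=\|C_b\|_e$. Let $S$ be compact, put $d=\|C_b-S\|$, and take $b_n$ from Lemma 3. The functions
$$\phi_n=\big(|\widehat{C_{b_n}}-\widehat S|-d\big)_+$$
are bounded in $C(\Omega)$ and tend to $0$ pointwise. As in Lemma 4, for each $\varepsilon>0$ some convex combination satisfies $\sum t_n\phi_n\le\varepsilon$ on $\Omega$. For $a=\sum t_nb_n$ this gives $\|C_a-S\|\le d+\varepsilon$. By Lemma 2, $\|b-a\|_*\lesssim2d+\varepsilon$, as required.

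**Supports that reach the origin.** Defining CMO with $C_c^\infty([0,\infty))$ in place of $\mathcal D$ gives the same space. To see this, let $\eta_n(x)=\min\{1,n^{-1}\log_+(1/x)\}$, so that $\|\eta_n\|_*\le2/n$. If $\varphi\in C_c^\infty([0,\infty))$, then $\varphi-\varphi(0)\eta_n$ is continuous and tends to zero at $0$ and at $\infty$. It is therefore a uniform limit of functions in $\mathcal D$, and so belongs to CMO. Letting $n\to\infty$ gives $\varphi\in\mathrm{CMO}$.

## References

1. S. Axler, I. D. Berg, N. Jewell, A. Shields, *Approximation by compact operators and the space $H^\infty+C$*, Ann. of Math. 109 (1979), 601–612.
2. J. J. Betancor, A. J. Castro, A. Nowak, *Calderón–Zygmund operators in the Bessel setting*, Monatsh. Math. 167 (2012); arXiv:1012.5638.
3. J. J. Betancor, J. C. Fariña, D. Buraczewski, T. Martínez, J. L. Torrea, *Riesz transforms related to Bessel operators*, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 701–725.
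4. J. J. Betancor, J. C. Fariña, T. Martínez, L. Rodríguez-Mesa, *Higher order Riesz transforms associated with Bessel operators*, Ark. Mat. 46 (2008), 219–250.
5. J. J. Betancor, J. Dziubański, J. L. Torrea, *On Hardy spaces associated with Bessel operators*, J. Anal. Math. 107 (2009), 195–219.
6. M. Bramanti, M. C. Cerutti, *Commutators of singular integrals on homogeneous spaces*, Boll. Un. Mat. Ital. B (7) 10 (1996), 843–883.
7. P. Chen, M. Lacey, J. Li, M. N. Vempati, *Compactness of the Bloom sparse operators and applications*, arXiv:2204.11990.
8. R. R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976), 611–635.
9. R. R. Coifman, G. Weiss, *Extensions of Hardy spaces and their use in analysis*, Bull. Amer. Math. Soc. 83 (1977), 569–645.
10. X. T. Duong, J. Li, S. Mao, H. Wu, D. Yang, *Compactness of Riesz transform commutator associated with Bessel operators*, arXiv:1604.02503.
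11. X. T. Duong, J. Li, B. D. Wick, D. Yang, *Factorization for Hardy spaces and characterization for BMO spaces via commutators in the Bessel setting*, Indiana Univ. Math. J. 66 (2017); arXiv:1509.00079.
12. R. Gong, J. Li, E. Pozzi, M. N. Vempati, *A note on commutators on weighted Morrey spaces on spaces of homogeneous type*, arXiv:2009.12694.
13. T. Hytönen, *The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator*, J. Math. Pures Appl. 156 (2021), 351–391.
14. N. J. Kalton, *Spaces of compact operators*, Math. Ann. 208 (1974), 267–278.
15. M. Lacey, J. Li, *Compactness of commutator of Riesz transforms in the two weight setting*, arXiv:2010.15451.
16. A. K. Lerner, S. Ombrosi, I. P. Rivera-Ríos, *Commutators of singular integrals revisited*, Bull. Lond. Math. Soc. 51 (2019), 107–119.
17. C. Li, K. Wang, *Besov spaces and product BMO over polydisc*, arXiv:2610.10884.
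18. J. Li, C.-W. Liang, C.-Y. Shen, B. D. Wick, *Muckenhoupt-type weights and quantitative weighted estimate in the Bessel setting*, arXiv:2405.01081.
19. J. Li, C.-W. Liang, C. Wen, L. Wu, *Two-weight commutators for the Bessel Riesz transform with Andersen–Kerman weights*, arXiv:2608.21104.
20. B. Muckenhoupt, E. M. Stein, *Classical expansions and their relation to conjugate harmonic functions*, Trans. Amer. Math. Soc. 118 (1965), 17–92.
21. L. B. Page, *Compact Hankel operators and the F. and M. Riesz theorem*, Pacific J. Math. 56 (1975), 221–223.
22. A. Uchiyama, *On the compactness of operators of Hankel type*, Tôhoku Math. J. 30 (1978), 163–171.
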